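\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\bf\Large Sharp bounds on the number of edges in critical hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\ge 3$. We prove that for $k\ge 4$, the maximum number of edges in an $n$-vertex $k$-critical $r$-uniform hypergraph falls short of the maximum for $(k-2)$-colorable ones by $\Theta(n^{r-1+1/(r-1)})$, and that for $k=3$ it equals $(1-o(1))\binom{n}{r-1}$.
This solves the hypergraph form of a problem of Erd\H{o}s asymptotically, and shows that a bound of Lov\'asz is asymptotically tight.
\end{abstract}

\section{Introduction}
A coloring of the vertices of an $r$-uniform hypergraph, or {\it $r$-graph}, is {\it proper} if no edge is monochromatic.
An $r$-graph is {\it $k$-critical} if it has no proper $(k-1)$-coloring, while each of its proper subhypergraphs has one.
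Let $f_k^r(n)$ be the maximum number of edges in a $k$-critical $r$-graph on $n$ vertices.
Let $t_r(n,p)$ be the maximum number of edges in a $p$-colorable $r$-graph on $n$ vertices.
The latter is attained by splitting the vertices into $p$ parts as equally as possible and taking all $r$-sets that do not lie in one part, so
$$t_r(n,p)=\left(1-p^{1-r}\right)\binom nr+O(n^{r-1}).$$

The problem of determining $f_k^2(n)$ asymptotically was raised by Erd\H{o}s in 1949 (see \cite[Section~5.1]{JT}).
Dirac~\cite{D} found $6$-critical graphs with more than $n^2/4$ edges, and Toft~\cite{T70} showed that $f^2_k(n)=\Theta(n^2)$ for every $k\ge 4$.
Stiebitz~\cite{S} proved that $f_k^2(n)<t_2(n,k-2)$ for large $n$, and Luo, Ma and Yang~\cite{LMY} improved this to $t_2(n,k-2)-\Omega(n^2)$.
Their proof starts from the fact that a $k$-critical graph has at most $n$ cliques of size $k-1$.
This fact was obtained by linear algebra in \cite{S,AZ}, and its sharp form is due to Gao and Ma~\cite{GM}.

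The corresponding problem for hypergraphs was studied by Toft~\cite{T75}.
His constructions, together with an upper bound of Lov\'asz~\cite{L76}, give the order of magnitude in all cases.

\begin{thm}[Toft~\cite{T75}, Lov\'asz~\cite{L76}]\label{old}
Let $r\ge 3$. Then $f_k^r(n)=\Theta(n^r)$ for $k\ge 4$, and $\Omega(n^{r-1})\le f_3^r(n)\le\binom{n}{r-1}$.
\end{thm}

R\"odl and Siggers~\cite{RS} later constructed critical hypergraphs with many edges under restrictions on the intersections of edges.
For $k\ge4$, deleting one edge gives the upper bound $f_k^r(n)\le t_r(n,k-1)+1$.
To our knowledge, the following problem has not been solved for any pair $k,r\ge 3$.

\medskip
\noindent{\bf Problem.} Determine $f_k^r(n)$ asymptotically for fixed $k,r\ge 3$.
\medskip

We solve it for all such pairs. For $k\ge 4$ we also find the order of the second term.

\begin{thm}\label{main}
Let $r\ge 3$ and $k\ge 4$. There are constants $c,C>0$ such that for all sufficiently large $n$,
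$$t_r(n,k-2)-Cn^{r-1+\frac1{r-1}}\le f_k^r(n)\le t_r(n,k-2)-cn^{r-1+\frac1{r-1}}.$$
In particular, $f_k^r(n)=\left(1-(k-2)^{1-r}+o(1)\right)\binom nr$.
\end{thm}

\begin{thm}\label{three}
Let $r\ge 3$. Then $f_3^r(n)=\binom{n}{r-1}-O(n^{r-4/3})$.
\end{thm}

The last step of the upper bound in Theorem~\ref{main} resembles the argument in \cite{S,GM}, which also underlies \cite{L76}.
Each edge $e$ comes with a coloring that is proper except on $e$.
These colorings serve as tests that exclude linear dependencies, and a dimension count gives the bound.
In \cite{GM} the objects tested are cliques and single vertices.
Here they are the edges that prevent a vertex from being recolored, a hypergraph analogue of the matching in \cite[Lemma~2.1]{LMY}.
We represent them by the forms from Lov\'asz's proof~\cite{L77} of the set-pair inequality of Bollob\'as~\cite{B}.
The dimension of the resulting space is controlled by the number of exceptional vertices.
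So the count shows that such vertices are numerous, and they cost $\Omega(n^{r-1})$ edges each.

In the constructions, the vertices of a large set are addressed through their coordinates, a device that appears for graphs in the work of Pegden~\cite{P}.
The addresses are produced by a small Boolean circuit, encoded gate by gate as in the standard reductions from satisfiability.

\section{The proofs}
We begin with some notation and two lemmas needed for the constructions.
Fix $r,k\ge 3$, put $q=k-1$, and use the colors $0,1,\dots,q-1$.
We write $e(H)$ for the number of edges of $H$, and $S+v$, $S-v$ for $S\cup\{v\}$, $S\setminus\{v\}$.
All constants implied by $O(\cdot)$ depend only on $r$ and $k$.

The {\it palette} is the $r$-graph on disjoint sets $T_0,\dots,T_{q-1}$, each of size $q(r-1)+1$, whose edges are the $r$-sets not contained in a single $T_c$.
In a proper $q$-coloring, each $T_c$ has $r$ vertices of one color, and that color occurs in no other part.
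This accounts for all $q$ colors, so every part is monochromatic.
Whenever an $r$-graph contains the palette, we name the colors so that $T_c$ has color $c$.

Let $S$ be a nonempty set of at most $r$ vertices outside the palette.
To {\it ban} $(S,c)$ means to add an edge consisting of $S$ and $r-|S|$ vertices of $T_c$.
This prevents $S$ from being colored entirely with $c$.
If $|S|<r$ it has no other effect, while if $|S|=r$ it prevents $S$ from being monochromatic in any color.
To give a vertex $v$ the {\it list} $L$ means to ban $(\{v\},c)$ for all $c\notin L$.

A {\it circuit} consists of Boolean inputs, NOT gates, and NAND gates with two distinct arguments.
The inputs and gates are its {\it nodes}, and one gate is its {\it output}.
We use two standard facts.
Two $\ell$-bit numbers can be compared with $O(\ell)$ gates.
Also, given an $\ell$-bit number $x$, the $2^\ell$ truth values of the statements $x=s$ can all be computed with $O(2^\ell)$ gates.

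\begin{lem}\label{circuit}
For every circuit there is an $r$-graph, on the palette and the nodes, whose proper $q$-colorings are exactly the evaluations of the circuit in which the output is $1$.
\end{lem}

\begin{proof}
Give each node the list $\{0,1\}$.
If $z$ is the negation of $x$, ban $(\{x,z\},0)$ and $(\{x,z\},1)$.
If $z$ is the NAND of $x$ and $y$, ban $(\{x,z\},0)$, $(\{y,z\},0)$ and $(\{x,y,z\},1)$.
When $r=3$ the last edge also excludes $x=y=z=0$, but this is already excluded by the first.
So in both cases the bans say exactly that $z$ has the correct value.
Finally, give the output the list $\{1\}$.
\end{proof}

Call an edge $e$ of an $r$-graph $G$ {\it essential} if $G-e$ is $q$-colorable.
The next lemma uses a version of the construction of Haj\'os to adjust the number of vertices.

\begin{lem}\label{pad}
Let $s=q(r-1)$. Let $G$ be an $r$-graph with at most $n-s^2$ vertices that is not $q$-colorable and has $m$ essential edges. Then $f_k^r(n)\ge m$.
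\end{lem}

\begin{proof}
A minimal subhypergraph $H$ of $G$ that is not $q$-colorable is $k$-critical and contains every essential edge.
Every integer at least $s^2$ is a sum of terms equal to $s$ or $s+1$.
So it suffices to add exactly $s$, or exactly $s+1$, vertices to a $k$-critical $r$-graph without destroying criticality or decreasing the number of edges.

Call a $q$-colorable $r$-graph $Q$ with two specified vertices $a,a'$ a {\it connector} if all its proper $q$-colorings give $a$ and $a'$ the same color.
Suppose that $Q$ is a connector with no isolated vertex, and that deleting any edge destroys this property of its colorings.
Identify $a$ with a vertex of an edge $e$ of $H$, keep the rest of $Q$ disjoint from $H$, and replace $e$ by $e-a+a'$.
The result is not $q$-colorable.
If we delete an edge outside $Q$, we can extend a coloring supplied by the criticality of $H$.
If we delete an edge of $Q$, we can extend a proper coloring of $H-e$, in which $e$ is monochromatic, so that $a$ and $a'$ differ.
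Hence the result is $k$-critical, and it has $|V(Q)|-1$ new vertices.

It remains to find connectors on $s+1$ and $s+2$ vertices that cease to be connectors when any vertex other than $a,a'$ is deleted.
Indeed, an edge-minimal connector inside such an $r$-graph has no isolated vertex.

On $s+1$ vertices, take all $r$-sets that do not contain both $a$ and $a'$.
Every $q$-coloring has a class with at least $r$ vertices, and in a proper coloring this class contains $a$ and $a'$.
One such class of size $r$ and $q-1$ classes of size $r-1$ form a proper coloring.
After deleting a vertex, we can use $q$ classes of size $r-1$ and separate $a$ from $a'$.

On $s+2$ vertices, fix an $(r-1)$-set $S$ avoiding $a,a'$.
Take all $r$-sets except $S+a'$, those containing both $a$ and $a'$, and those that contain $a$ and meet $S$.
The class $S+a+a'$ and $q-1$ classes of size $r-1$ form a proper coloring.
Suppose that a proper coloring separates $a$ from $a'$.
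Then their two classes have at most $r$ vertices each, and all other classes have at most $r-1$.
The two classes cannot both have size $r$, since they would intersect in $S$.
This leaves room for only $s+1$ vertices, a contradiction.
Finally, if a vertex $w\ne a,a'$ is deleted, then as $|S|\ge2$ there is an $r$-set that contains $a$, meets $S$ and avoids $w,a'$.
With $q-1$ classes of size $r-1$, it forms a proper coloring that separates $a$ from $a'$.
\end{proof}

We now turn to the main theorem.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.}
Put $p=k-2\ge2$, $\theta=p^{1-r}\le 1/4$ and $\mu=n^{1/(r-1)}$. The colors are $0,1,\dots,p$.

We first prove the upper bound.
Let $\varepsilon>0$ be small in terms of $r$ and $k$, and let $n$ be large in terms of $\varepsilon$.
Suppose that $H$ is a $k$-critical $r$-graph on $n$ vertices with
\begin{equation}\label{assume}
e(H)\ge t_r(n,p)-\varepsilon\mu n^{r-1}=(1-\theta-o(1))\binom nr.
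\end{equation}
For each edge $e$, fix a proper coloring $\phi_e$ of $H-e$.
Then $e$ is monochromatic under $\phi_e$, and we may assume that its color is $0$.
Let $Z(e)$ be the set of vertices outside $e$ that have color $0$ under $\phi_e$.

Choose an edge $e_0$ for which $z=|Z(e_0)|$ is smallest, and let $V_0,\dots,V_p$ be the color classes of $\phi_{e_0}$.
Thus $|V_0|=z+r$.
Call an $r$-set {\it crossing} if it lies in no single $V_i$.
Every edge other than $e_0$ is crossing.
Let $M$ be the family of crossing $r$-sets that are not edges.

\medskip
\noindent{\bf Claim 1.} We have $z=O(\varepsilon\mu)$, $|M|=O(\varepsilon\mu n^{r-1})$ and $\sum_{e\ne e_0}|Z(e)|=O(\varepsilon\mu n^{r})$.

\begin{proof}
Consider an edge $e\ne e_0$ and a vertex $v\in Z(e)$.
The set $e+v$ is monochromatic under $\phi_e$, so $e$ is the only edge inside it.
In particular, the set $e+v$ determines the pair $(e,v)$.
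As $e$ is crossing, some $w\in e$ lies in a different class $V_i$ from $v$.
The $r-1$ subsets of $e+v$ of size $r$ that contain both $v$ and $w$ therefore belong to $M$.
Each member of $M$ lies in fewer than $n$ sets of size $r+1$, so
\begin{equation}\label{double}
(r-1)\sum_{e\ne e_0}|Z(e)|\le n|M|.
\end{equation}
Put $D=n^{r-1}/(r-1)!$.
Since $\frac{r-1}{r}(1-\theta)\ge\frac12$, it follows from \eqref{assume}, \eqref{double} and the choice of $e_0$ that
\begin{equation}\label{Mlow}
|M|\ge\frac{(r-1)(e(H)-1)z}{n}\ge \frac{zD}{3}.
\end{equation}

Next, move the vertices of $V_0$ one at a time into whichever of the other $p$ classes is currently smallest.
That class has at most $n/p$ vertices, so each move creates at most $\theta D\le D/4$ new $r$-sets inside it.
The final partition has $p$ classes.
Hence the original partition has at most $t_r(n,p)+(z+r)D/4$ crossing sets.
Exactly $e(H)-1$ of them are edges, so \eqref{assume} gives
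\begin{equation}\label{Mup}
|M|\le \frac{(z+r)D}{4}+1+\varepsilon\mu n^{r-1}.
\end{equation}
As $\varepsilon\mu\ge1$, comparing \eqref{Mlow} with \eqref{Mup} yields $z=O(\varepsilon\mu)$.
The other two estimates now follow from \eqref{Mup} and \eqref{double}.
\end{proof}

By Claim~1, the sets $V_1,\dots,V_p$ cover all but $o(n)$ vertices.
Moreover, $\sum_{i=1}^p\binom{|V_i|}{r}\le\binom nr-e(H)+1\le(\theta+o(1))\binom nr$.
Strict convexity of $x^r$ then gives $|V_i|=(1/p+o(1))n$ for $1\le i\le p$.

Let $\delta=(2p^2)^{1-r}/r!$.
Let $W$ consist of $V_0$ and all vertices that lie in more than $\delta n^{r-1}$ members of $M$, and put $U_i=V_i\setminus W$ for $1\le i\le p$.
By Claim~1,
\begin{equation}\label{W}
|W|\le z+r+\frac{r|M|}{\delta n^{r-1}}=O(\varepsilon\mu).
\end{equation}
Claim~1 also provides a constant $K=K(r,k)$ such that at most $e(H)/4$ edges $e$ satisfy $|Z(e)|>K\varepsilon\mu$.
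Call an edge $e$ {\it typical} if $e\cap W=\emptyset$ and $|Z(e)|\le K\varepsilon\mu$.
Only $o(n^r)$ edges meet $W$, so at least $e(H)/2\ge\frac13\binom nr$ edges are typical.
Note that $e_0$ is not typical.

\medskip
\noindent{\bf Claim 2.} If $e$ is typical, then the nonzero colors of $\phi_e$ can be renamed so that, for $1\le i\le p$, every vertex of $U_i$ has color $i$ or $0$.

\begin{proof}
Only $o(n)$ vertices have color $0$.
So each $U_i$ contains a set $S_i$ of at least $n/(2p^2)$ vertices that share a nonzero color $c_i$.
Suppose that a vertex $v\in U_j$ has color $c_i$, where $j\ne i$.
Every $r$-set formed by $v$ and $r-1$ vertices of $S_i$ is crossing, and it is not an edge because it is monochromatic in a nonzero color.
Thus $v$ lies in at least $\binom{|S_i|}{r-1}>\delta n^{r-1}$ members of $M$, contrary to $v\notin W$.
Hence $c_i$ does not occur on $U_j$ for any $j\ne i$.
It follows that $c_1,\dots,c_p$ are the $p$ nonzero colors in some order, and we rename $c_i$ as $i$.
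\end{proof}

From now on the colorings of typical edges are named as in Claim~2.
By averaging, some $(r-1)$-set $h$ lies in at least $(n-r+1)/3\ge n/4$ typical edges.
So there are an index $i$ and a set $A\subseteq U_i$ such that $h+a$ is a typical edge for every $a\in A$, and
\begin{equation}\label{A}
|A|\ge\frac{n}{4p}.
\end{equation}
For $a\in A$, write $\phi_a$ for $\phi_{h+a}$.
If we change the color of $a$ under $\phi_a$ from $0$ to $i$, then $h+a$ is no longer monochromatic.
Since $H$ has no proper $(p+1)$-coloring, another edge through $a$ must become monochromatic.
Thus there is an $(r-1)$-set $F_a$ such that $F_a+a$ is an edge and $\phi_a$ gives color $i$ to all of $F_a$.
By Claim~2, $F_a\subseteq U_i\cup W$. Define
$$Y_a=\{v\in U_i\cup W:\ \phi_a(v)\ne i\}.$$
Again by Claim~2, $Y_a\subseteq W\cup(h+a)\cup Z(h+a)$.
By \eqref{W}, there is an integer $y=O(\varepsilon\mu)$ with $|Y_a|\le y$ for all $a\in A$.

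Assign distinct real numbers $\tau_v$ to the vertices $v$ of $H$.
For a real polynomial $g$ of degree at most $y$, and for $a\in A$, set
$$P_a(g)=\prod_{v\in F_a}g(\tau_v).$$
Each $P_a$ is a homogeneous form of degree $r-1$ in the $y+1$ coefficients of $g$.

\medskip
\noindent{\bf Claim 3.} The forms $P_a$, $a\in A$, are linearly independent.

\begin{proof}
For $b\in A$, encode the coloring $\phi_b$ by the polynomial $g_b(x)=\prod_{v\in Y_b}(x-\tau_v)$.
Then $P_a(g_b)\ne0$ if and only if $F_a\cap Y_b=\emptyset$.
By definition $F_b\cap Y_b=\emptyset$, so $P_b(g_b)\ne0$.

Now let $a\ne b$.
The edge $h+a$ is not monochromatic under $\phi_b$, and $h$ has color $0$, so $\phi_b(a)\neq0$.
By Claim~2, $\phi_b(a)=i$.
The only monochromatic edge under $\phi_b$ has color $0$, so the edge $F_a+a$ has a vertex whose color is not $i$.
This vertex lies in $F_a\cap Y_b$, and hence $P_a(g_b)=0$.
Evaluating a relation $\sum_a\lambda_aP_a=0$ at $g_b$ therefore gives $\lambda_b=0$.
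\end{proof}

The homogeneous forms of degree $r-1$ in $y+1$ variables make up a space of dimension $\binom{y+r-1}{r-1}$.
By \eqref{A} and Claim~3,
$$\frac{n}{4p}\le\binom{y+r-1}{r-1}=O\big((\varepsilon\mu)^{r-1}\big)=O(\varepsilon^{r-1}n).$$
The implied constant does not depend on $\varepsilon$, so this is false for small $\varepsilon$.
The upper bound follows.

\medskip
For the lower bound, let $\beta$ be the power of $2$ with $\mu\le\beta<2\mu$, and let $N\le n$ be an integer to be chosen below.
Split $B=\{0,1,\dots,N-1\}$ into intervals $B_1,\dots,B_p$ whose sizes are as equal as possible.
The $t_r(N,p)$ subsets of $B$ of size $r$ that lie in no single $B_i$ will be called {\it main edges}.
As $N\le\beta^{r-1}$, each $a\in B$ is determined by its $r-1$ digits $a^{(1)},\dots,a^{(r-1)}$ in base $\beta$.

Take a circuit whose inputs are the bits of $r$ numbers $x_1,\dots,x_r\in\{0,\dots,\beta^{r-1}-1\}$.
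Its output is $1$ if and only if $x_1<\dots<x_r<N$ and $x_1,x_r$ lie in different intervals.
Thus the accepted inputs are exactly the main edges, listed in increasing order.
For $1\le j\le r$, $1\le d\le r-1$ and $0\le s<\beta$, the circuit also has a gate $\gamma(j,d,s)$ whose value is $1$ if and only if $x_j^{(d)}=s$.
This takes $O(\beta+\log n)=O(\mu)$ nodes.

Form an $r$-graph $G$ from the $r$-graph of Lemma~\ref{circuit} as follows.
\begin{itemize}
\item[(i)] Add the vertex set $B$ and the main edges. Give each vertex of $B_i$ the list $\{0,i\}$.
\item[(ii)] For each gate $\gamma=\gamma(j,d,s)$, add vertices $u_i=u_i(j,d,s)$ for $1\le i\le p$.
For $i\ge2$, give $u_i$ the list $\{1,i\}$ and ban $(\{\gamma,u_i\},1)$.
Give $u_1$ the list $\{1,2\}$ and ban $(\{u_1,u_2\},2)$.
\item[(iii)] For $1\le i\le p$, $a\in B_i$ and $1\le j\le r$, add the edge
$$\{a\}\cup\{u_i(j,d,a^{(d)}):\ 1\le d\le r-1\}.$$
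\end{itemize}
By (ii), if $\gamma$ has color $1$, then each $u_i$ is forced to have color $i$, and this coloring respects the bans in (ii).
If $\gamma$ has color $0$, then we may give each $u_i$ the color in its list other than $i$. That color is never $0$.

\medskip
\noindent{\bf Claim 4.} The $r$-graph $G$ is not $(p+1)$-colorable, and every main edge is essential.

\begin{proof}
In a proper coloring of $G$, the inputs encode a main edge $\{x_1,\dots,x_r\}$ by Lemma~\ref{circuit}.
Suppose that $x_j\in B_i$.
All the vertices $u_i(j,d,x_j^{(d)})$ have color $i$, so $x_j$ has color $0$ by (i) and (iii).
This holds for every $j$, so the main edge is monochromatic, a contradiction.

Now fix a main edge $e=\{x_1,\dots,x_r\}$ with $x_1<\dots<x_r$, and color the nodes by evaluating the circuit on it.
Give $u_i(j,d,s)$ color $i$ if $x_j^{(d)}=s$, and the other color in its list otherwise.
Color $e$ with $0$ and $B_i\setminus e$ with $i$.
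All lists and bans are respected, and $e$ is the only monochromatic main edge.
An edge of type (iii) can be monochromatic only in color $i$.
In that case $a\notin e$, and yet $a$ has the same digits as $x_j$, which is impossible.
So $G-e$ is properly colored.
\end{proof}

The number of vertices of $G$ outside $B$ is $O(\mu)$, uniformly in $N$.
Hence we can choose $N=n-O(\mu)$ so that Lemma~\ref{pad} applies. This gives
$$f_k^r(n)\ge t_r(N,p)\ge t_r(n,p)-O(\mu n^{r-1}),$$
and Theorem~\ref{main} is proved.\qed

\medskip
With only two colors, the vertices $u_i$ cannot be switched off by a color different from $0$ and $i$.
We get around this by letting each pair of gates select at most one vertex of $B$, and each vertex of $B$ depend on only one pair.

\medskip
\noindent{\bf Proof of Theorem~\ref{three}.}
The upper bound is that of Theorem~\ref{old}.
For the lower bound, let $\beta$ be the power of $2$ with $n^{1/3}\le\beta<2n^{1/3}$, and let $B=\{0,1,\dots,N-1\}$ with $N\le n$.
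Each $a\in B$ has three digits $a^{(1)},a^{(2)},a^{(3)}$ in base $\beta$, where $a^{(1)}$ is the least significant.
Call an $(r-1)$-subset of $B$ {\it spread} if its elements have distinct least significant digits.
All but $O(n^{r-1}/\beta)=O(n^{r-4/3})$ of the $(r-1)$-subsets of $B$ are spread.

Take a circuit whose inputs are the bits of $r-1$ three-digit numbers $x_1,\dots,x_{r-1}$, and whose output is $1$ if and only if they form a spread subset of $B$.
For $0\le s,s'<\beta$ and $d\in\{2,3\}$, include a gate $\gamma(s,d,s')$ whose value is $1$ if and only if some $x_j$ has $x_j^{(1)}=s$ and $x_j^{(d)}=s'$.
This takes $O(\beta^2)=O(n^{2/3})$ nodes.
Form $G$ by adding $B$ to the $r$-graph of Lemma~\ref{circuit}, banning $(h,0)$ for every spread set $h$, and banning $(S_a,1)$ for every $a\in B$, where
$$S_a=\{a,\ \gamma(a^{(1)},2,a^{(2)}),\ \gamma(a^{(1)},3,a^{(3)})\}.$$

In a proper $2$-coloring of $G$, the inputs encode a spread set $h$.
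For each $a\in h$, both gates in $S_a$ have color $1$, so $a$ has color $0$.
This violates the ban on $(h,0)$. Hence $G$ is not $2$-colorable.

Now fix a spread set $h$, evaluate the circuit on it, and color $h$ with $0$ and $B\setminus h$ with $1$.
If $a\in h$, then $a$ has color $0$ and both gates in $S_a$ have color $1$.
If $a\notin h$, then $a$ has color $1$ and one of these gates has color $0$.
Indeed, at most one element of $h$ has least significant digit $a^{(1)}$, and it differs from $a$ in another digit.
So no $S_a$ is monochromatic, and the edge that bans $(h,0)$ is the only monochromatic edge of $G$.
This edge is therefore essential.

Choosing $N=n-O(n^{2/3})$ so that Lemma~\ref{pad} applies, we obtain
$$f_3^r(n)\ge\binom{N}{r-1}-O(n^{r-4/3})=\binom{n}{r-1}-O(n^{r-4/3}).\eqno\qed$$

\medskip
Two finer questions remain.
The first is whether the difference $t_r(n,k-2)-f_k^r(n)$ is asymptotic to a constant multiple of $n^{r-1+1/(r-1)}$ for $k\ge4$.
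The second is the order of $\binom{n}{r-1}-f_3^r(n)$, for which Theorem~\ref{three} gives only an upper bound.
Gao and Ma~\cite{GM} sharpen a dimension bound by adjoining further vectors to an independent family, and the same approach might improve the bound of Lov\'asz.

Our results do not address the original problem for graphs.
When $r=2$, the expression $n^{r-1+1/(r-1)}$ equals $n^2$, in agreement with the upper bound of \cite{LMY}.
The vertices needed to address the main edges are then no longer negligible, and the construction above does not determine the leading constant.

\end{document}
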